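\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Nondivergence form transmission problems]{Nondivergence form transmission problems\\ with Lipschitz interfaces}
\author{Claude}
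\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the transmission problem for two linear elliptic operators in nondivergence form, with H\"older coefficients, across an arbitrary Lipschitz interface. No relation between the operators is assumed. The main tool is a new inequality of Rellich type. For the Pucci operator, we show that existence fails already across a $C^1$ curve.
\end{abstract}

\maketitle

\section{Introduction}

A transmission problem consists of two elliptic equations, posed in adjacent regions and coupled along the common boundary. For operators in nondivergence form, M.~Schechter \cite{Schechter} solved such problems in 1960, with smooth coefficients and smooth interfaces. Rough interfaces have been understood mainly in divergence form. L.~Escauriaza, E.~Fabes and G.~Verchota \cite{EFV}, and L.~Escauriaza and J.~K.~Seo \cite{ES}, proved $L^2$ estimates for the gradient on a Lipschitz interface when the two coefficient matrices are ordered. For general matrices, a corner can produce much stronger singularities, see \cite{ERS}.

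L.~Caffarelli, M.~Soria-Carro and P.~R.~Stinga \cite{CSS} considered harmonic functions whose normal derivative has a prescribed jump. They found a unique Log-Lipschitz solution for every Lipschitz interface and every bounded jump, and proved optimal regularity for $C^{1,\alpha}$ interfaces; see also \cite{Dong}. Their construction relies on the distributional Laplacian, and in \cite[Remark 4.6]{CSS} they asked for existence, uniqueness and regularity in nondivergence form. A viscosity theory is now available, see \cite{DFS,SS} and, for oblique conditions, \cite{Erneta1,Erneta2}. As far as we know, all the results that allow two different nondivergence operators and a nonzero jump require an interface of class at least $C^1$. When there is no jump, flat and polyhedral interfaces are covered by \cite{KK} and \cite{BP}.

We answer the question for Lipschitz interfaces, which is the generality of the existence theorem in \cite{CSS}. The answer is positive for every pair of linear operators with H\"older coefficients, whatever the size of the Lipschitz constant. It is negative for fully nonlinear operators.

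Let $\Omega\subset\R^n$, $n\geq2$, be a smooth bounded domain and let $\Omega_1\subset\subset\Omega$ be a Lipschitz domain. Put $\Gamma=\partial\Omega_1$ and $\Omega_2=\Omega\setminus\overline{\Omega}_1$, and let $\nu$ be the unit normal pointing into $\Omega_1$. For $k=1,2$, let
$$L_ku=\tr(A_k(x)D^2u),\qquad A_k=A_k^T\in C^{0,\alpha}(\overline\Omega),\qquad \lambda\,\Id\leq A_k\leq\Lambda\,\Id,$$
where $0<\alpha<1$ and $0<\lambda\leq\Lambda$. Writing $u_k=u|_{\Omega_k}$, we study the problem
\begin{equation}\tag{TP}\label{TP}
\begin{cases}
L_1u_1=0&\hbox{in}~\Omega_1\\
L_2u_2=0&\hbox{in}~\Omega_2\\
u_2=0&\hbox{on}~\partial\Omega\\
u_1=u_2&\hbox{on}~\Gamma\\
(u_1)_\nu-(u_2)_\nu=g&\hbox{on}~\Gamma.
\end{cases}
\end{equation}
Since $\nu$ exists only almost everywhere, the last condition is imposed on the traces of the gradients, see Definition~\ref{def:sol}. We denote by $N$ the nontangential maximal function, taken over both sides of $\Gamma$.

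\begin{thm}[Existence, uniqueness and maximum principle]\label{thm:main}
For every $g\in L^2(\Gamma)$, problem \eqref{TP} has a unique solution $u$. The gradients $\nabla u_1$, $\nabla u_2$ have nontangential limits almost everywhere on $\Gamma$, and
$$\|u\|_{W^{1,2}(\Omega)}+\|N(\nabla u)\|_{L^2(\Gamma)}\leq C\|g\|_{L^2(\Gamma)},$$
where $C=C(\Omega,\Gamma,A_1,A_2)$. If $g\geq0$ then $u\leq0$.
\end{thm}

\begin{thm}[Regularity]\label{thm:reg}
Let $u$ be the solution to \eqref{TP}. The following hold, with constants $C,\gamma>0$ that do not depend on $g$.
\begin{enumerate}[$(i)$]
\item If $p\geq2$ and $p>n-1$, then $\|u\|_{C^{0,\gamma}(\overline\Omega)}\leq C\|g\|_{L^p(\Gamma)}$.
\item If $n=2$ or $n=3$, then
$$|u(x)-u(y)|\leq C\|g\|_{L^\infty(\Gamma)}|x-y|\big(1+\big|\log|x-y|\big|\big)\qquad\hbox{for}~x,y\in\overline\Omega,$$
and $\|\nabla u_k\|_{L^p(\Gamma)}\leq C\|g\|_{L^p(\Gamma)}$ for each $2\leq p<\infty$. Moreover, $u\in C^{1,\gamma}_{\rm loc}(B)$ for any ball $B\subset\Omega$ such that $g=0$ on $\Gamma\cap B$.
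\end{enumerate}
\end{thm}

Thus, in dimensions two and three, the Log-Lipschitz estimate of \cite{CSS} survives in nondivergence form. It cannot be improved, even for the Laplacian, when $\Gamma$ has a corner. In dimensions $n\geq5$, local solutions can have an arbitrarily small H\"older exponent, see Remark~\ref{rem:five}. We do not know whether $(ii)$ holds for $n=4$.

Our last result shows that linearity is essential. Let $\mathcal M^-(M)=\inf\{\tr(AM):\lambda\,\Id\leq A\leq\Lambda\,\Id\}$ be the minimal Pucci operator.

\begin{thm}[Nonexistence for fully nonlinear equations]\label{thm:pucci}
There is a domain $\Omega_1\subset\subset\Omega=B_4\subset\R^2$, whose boundary $\Gamma$ is $C^1$ and is smooth away from the origin, with the following property. If $\lambda<\Lambda$, then no bounded function $u\in C(\Omega\setminus\{0\})$ satisfies, in the viscosity sense,
$$\mathcal M^-(D^2u)\geq0\quad\hbox{in}~\Omega\setminus\Gamma,\qquad (u_1)_\nu-(u_2)_\nu\geq1\quad\hbox{on}~\Gamma\setminus\{0\}.$$
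\end{thm}

The key to Theorem~\ref{thm:main} is an inequality for the adjoint problem, Lemma~\ref{lem:rellich}. Suppose that the coefficients are constant and $\Gamma$ is a graph. A solution of the homogeneous adjoint problem is a pair $p,q$ with $L_1p=L_2q$ in $\R^n$, where $p$ lives above $\Gamma$ and $q$ lives below. The quotient of the two symbols is real, so the correlation
$$h\longmapsto\int_{\R^n}p(x)q(x+he_n)\,dx$$
is even. It vanishes for $h>0$, because the supports do not overlap. For $h<0$ it grows at a rate given by the integral over $\Gamma$ of the product of the boundary values of $p$ and $q$, and this product has a sign. Hence the boundary values vanish. No comparison between $A_1$ and $A_2$ enters the argument.

Translations were used to prove regularity in Lipschitz domains by G.~Savar\'e \cite{Savare}, whose idea we follow in Lemma~\ref{lem:higher}. Boundary terms also arise from one-sided derivatives of a correlation in the Pohozaev identity of X.~Ros-Oton and J.~Serra \cite{RS}. To pass from the inequality to solvability we use the layer potential method of Verchota \cite{Verchota}.

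Section~\ref{sec:nojump} contains the definition of solution and the $W^{2,2}$ theory without jump. In Section~\ref{sec:graph} we solve the problem for constant coefficients and graphs. Theorems~\ref{thm:main}, \ref{thm:reg} and \ref{thm:pucci} are proved in Sections~\ref{sec:main}, \ref{sec:reg} and \ref{sec:pucci}. The classical results (A1)--(A6) that we use are stated in the appendix.

\medskip
\noindent\textbf{Notation.} We write $x=(x',x_n)$ and $d(x)=\dist(x,\Gamma)$. Surface measure is $dH^{n-1}$, and $\|\cdot\|$ is the norm of $L^2(\Gamma)$. We cover $\Gamma$ by finitely many coordinate cylinders, called charts, in which $\Omega_1=\{x_n>\psi(x')\}$ with $\psi$ Lipschitz. For $x\in\Gamma$, $NF(x)=\sup\{|F(y)|:|y-x|<\kappa d(y)\}$, where $\kappa$ is large and fixed. Nontangential limits from $\Omega_1$ and $\Omega_2$ are denoted by $F^+$ and $F^-$. Balls $B_\rho$, $B_r$ in the same formula are concentric, and $(F)_r$ is the average of $F$ on $B_r$.

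\section{Solutions and problems without jump}\label{sec:nojump}

\begin{defn}[Solution]\label{def:sol}
A function $u\in W^{1,2}_0(\Omega)\cap C^2(\Omega\setminus\Gamma)$ is a solution to \eqref{TP} if $L_ku=0$ in $\Omega_k$ and there are $V_1,V_2\in L^2(\Gamma;\R^n)$, with $(V_1-V_2)\cdot\nu=g$, such that in each chart
$$\nabla u(\cdot+te_n)\to V_1\quad\hbox{and}\quad\nabla u(\cdot-te_n)\to V_2\qquad\hbox{in}~L^2_{\rm loc}(\Gamma),~\hbox{as}~t\to0^+.$$
\end{defn}

Such traces exist if $\nabla u$ has nontangential limits and $N(\nabla u)\in L^2(\Gamma)$. They also exist if $u_k\in W^{2,2}(\Omega_k)$. Whenever they exist, $u|_\Gamma\in W^{1,2}(\Gamma)$. A classical solution that is $C^1$ up to each side of $\Gamma$ is a solution in this sense. Recall also that $W^{2,2}_{\rm loc}$ solutions of $L_kv=0$ are $C^2$, see \cite[Chapter 9]{GT}.

The next lemma is a form of the classical acute angle inequality for two elliptic operators, which H.~Brezis and L.~C.~Evans \cite{BE} used for the Bellman equation.

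\begin{lem}\label{lem:L2}
Let $A_1,A_2$ be constant and let $t:\R^n\to[0,1]$ be measurable. For $f\in L^2(\R^n)$ there is a function $z$ with $D^2z\in L^2(\R^n)$, unique up to affine functions, such that $tL_1z+(1-t)L_2z=f$. Moreover, $\|D^2z\|_{L^2(\R^n)}\leq C(\lambda,\Lambda)\|f\|_{L^2(\R^n)}$.
\end{lem}

\begin{proof}
In terms of $F=(L_1+L_2)z$, the equation is $F+(2t-1)RF=2f$. Here $R$ is the Fourier multiplier $(L_1-L_2)(L_1+L_2)^{-1}$, whose norm on $L^2(\R^n)$ is at most $(\Lambda-\lambda)/(\Lambda+\lambda)<1$.
\end{proof}

We set $L=\chi_{\Omega_1}L_1+\chi_{\Omega_2}L_2$ and $W=W^{2,2}(\Omega)\cap W^{1,2}_0(\Omega)$.

\begin{prop}\label{prop:W22}
The operator $L:W\to L^2(\Omega)$ is an isomorphism, and $L^{-1}f\leq0$ if $f\geq0$. There are $C,\gamma_0>0$ such that, if $B_r\subset\Omega$, $v\in W^{2,2}_{\rm loc}(B_r)\cap L^2(B_r)$ and $Lv=0$ in $B_r$, then
\begin{equation}\label{eq:KS}
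\int_{B_\rho}|v-(v)_\rho|^2\,dx\leq C\Big(\frac\rho r\Big)^{n+2\gamma_0}\int_{B_r}|v-(v)_r|^2\,dx\qquad\hbox{for}~\rho\leq r.
\end{equation}
\end{prop}

\begin{proof}
Let $L_{(t)}=tL_1+(1-t)L_2$, where $t:\Omega\to[0,1]$ is measurable and vanishes outside a fixed compact neighborhood of $\overline\Omega_1$ in $\Omega$. Freeze $A_1,A_2$ on small balls and apply Lemma~\ref{lem:L2}. Together with the usual estimate for $L_2$ near $\partial\Omega$, this gives
\begin{equation}\label{eq:apriori}
\|z\|_{W^{2,2}(\Omega)}\leq C\big(\|L_{(t)}z\|_{L^2(\Omega)}+\|z\|_{L^2(\Omega)}\big)\qquad\hbox{for}~z\in W,
\end{equation}
with $C$ independent of $t$. Hence each $L_{(t)}$ has closed range and finite dimensional kernel. The path $t=s\chi_{\Omega_1}$, $0\leq s\leq1$, joins $L$ to the isomorphism $L_2$, so $L$ has index zero.

Let $f\in L^\infty(\Omega)$ and choose continuous $t_j\to\chi_{\Omega_1}$ almost everywhere. There are $z_j\in W\cap W^{2,n}(\Omega)$ with $L_{(t_j)}z_j=f$, and they are uniformly bounded \cite[Theorems 9.15 and 9.1]{GT}. By \eqref{eq:apriori}, a subsequence converges weakly in $W$ to a solution of $Lz=f$. Therefore $L$ has dense range, and so it is an isomorphism. If $f\geq0$ then $z_j\leq0$, and the sign property follows by density.

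The functions $z_j$ satisfy \eqref{eq:KS}, with uniform constants, on any ball where $f=0$. This is the Krylov--Safonov estimate \cite[Theorem 9.20 and Corollary 9.24]{GT}. Passing to the limit, and then approximating $f\in L^2(\Omega)$ by its truncations, we get the same conclusion for $L^{-1}f$. Finally, on any $B_{r'}\subset\subset B_r$ we have $v=L^{-1}L(\zeta v)$, where $\zeta\in C^\infty_c(B_r)$ equals $1$ on $B_{r'}$. We let $r'\to r$.
\end{proof}

\section{Graph problems}\label{sec:graph}

In this section $A_1,A_2$ are constant and $\Gamma$ is the graph of a Lipschitz function $\psi:\R^{n-1}\to\R$. The regions above and below $\Gamma$ are $\Omega_1$ and $\Omega_2$. Constants depend only on $n$, $\lambda$, $\Lambda$ and $\|\nabla'\psi\|_\infty$.

Let $\Phi_A$ be the fundamental solution of $\tr(AD^2)$. For $\phi\in L^2(\Gamma)$, the gradient of the single layer potential is
$$\nabla\cS_A\phi(x)=\int_\Gamma\nabla\Phi_A(x-y)\phi(y)\,dH^{n-1}_y.$$
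Let $\cH$ be the closed subspace of those $V\in L^2(\Gamma;\R^n)$ whose tangential part is a gradient, in the sense that $V'+V_n\nabla'\psi$ is a distributional gradient on $\R^{n-1}$. By (A1), the operator
$$T_{A_1,A_2}:L^2(\Gamma)^2\to\cH,\qquad T_{A_1,A_2}(\phi_1,\phi_2)=(\nabla\cS_{A_1}\phi_1)^+-(\nabla\cS_{A_2}\phi_2)^-$$
is bounded, and it depends continuously on $A_1,A_2$ in the operator norm.

\begin{thm}[Graph problem]\label{thm:graph}
The operator $T_{A_1,A_2}$ is an isomorphism, and
$$\|\phi_1\|+\|\phi_2\|\leq C\|T_{A_1,A_2}(\phi_1,\phi_2)\|.$$
\end{thm}

We work with the adjoint. Given $V\in L^2(\Gamma;\R^n)$, define
$$p(x)=\int_\Gamma\nabla\Phi_{A_1}(x-y)\cdot V(y)\,dH^{n-1}_y,\qquad q(x)=\int_\Gamma\nabla\Phi_{A_2}(x-y)\cdot V(y)\,dH^{n-1}_y.$$
By (A1), $\|Np\|+\|Nq\|\leq C\|V\|$ and
\begin{equation}\label{eq:jumps}
p^+-p^-=\frac{V\cdot\nu}{A_1\nu\cdot\nu},\qquad q^+-q^-=\frac{V\cdot\nu}{A_2\nu\cdot\nu}.
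\end{equation}

\begin{lem}[Rellich inequality]\label{lem:rellich}
Regarding $p^\pm,q^\pm$ as functions of $x'$, we have
$$\Big|\int_{\R^{n-1}}(p^+q^--p^-q^+)\,dx'\Big|\leq C\big(\|p^+\|\,\|q^+\|+\|p^-\|\,\|q^-\|\big).$$
\end{lem}

\begin{proof}
Both sides are continuous in $V$. Since $\Gamma$ has infinite measure, we may assume that $V$ has compact support and integral zero. Then $p,q=O(|x|^{-n})$ at infinity, and so $p,q\in L^2(\R^n)$. In the sense of distributions,
$$L_1p=\operatorname{div}\big(V\,dH^{n-1}|_\Gamma\big)=L_2q.$$
By Plancherel's theorem,
\begin{equation}\label{eq:even}
\int_{\R^n}p(x)q(x+he_n)\,dx=\frac1{(2\pi)^n}\int_{\R^n}\frac{A_2\xi\cdot\xi}{A_1\xi\cdot\xi}\,|\hat q(\xi)|^2\cos(h\xi_n)\,d\xi,
\end{equation}
which is an even function of $h$.

Let $P(t)=p(\cdot,\psi(\cdot)+t)$ and $Q(t)=q(\cdot,\psi(\cdot)+t)$, and let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(\R^{n-1})$. Then $P(t)\to p^\pm$ and $Q(t)\to q^\pm$ in $L^2(\R^{n-1})$ as $t\to0^\pm$. For $h>0$, the symmetry of \eqref{eq:even} reads
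$$0=\frac1h\int_\R\big[\langle P(t),Q(t+h)\rangle-\langle P(t+h),Q(t)\rangle\big]\,dt=I_-+I_0+I_+,$$
where the three terms come from $t<-h$, $-h<t<0$ and $t>0$. As $h\to0$,
$$I_0\to\langle p^-,q^+\rangle-\langle p^+,q^-\rangle.$$
In $I_+$ we add and subtract $\langle P(t),Q(t)\rangle$ to get
$$I_+=\frac1h\int_0^h\int_{\Omega_1}\big[p(x)\,\partial_nq(x+se_n)-q(x)\,\partial_np(x+se_n)\big]\,dx\,ds.$$
The integral converges absolutely, because (A2) shows that $\nabla p(\cdot+se_n)$ and $\nabla q(\cdot+se_n)$ have norm $O(s^{-1/2})$ in $L^2(\Omega_1)$. Now apply (A2) in $\Omega_1$, to $p$ with the operator $L_1$ and to $q$ with the operator $L_2$. It bounds the maximal function and the square function of $p$ in $\Omega_1$ by $C\|p^+\|$, and those of $q$ by $C\|q^+\|$. In particular, $\|P(s)\|\leq C\|p^+\|$ and $\|Q(s)\|\leq C\|q^+\|$. The bilinear estimate (A3), applied for each $s$ to each of the two products, gives
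$$|I_+|\leq C\|p^+\|\,\|q^+\|.$$
The same argument in $\Omega_2$ gives $|I_-|\leq C\|p^-\|\,\|q^-\|$. Let $h\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Suppose first that $A_1=A_2=A$. By the jump relation in (A1),
\begin{equation}\label{eq:triangular}
T_{A,A}(\phi_1,\phi_2)=\big(\nabla\cS_A(\phi_1-\phi_2)\big)^++\frac{\phi_2}{A\nu\cdot\nu}\,\nu.
\end{equation}
By (A4), the tangential part can be prescribed arbitrarily and determines $\phi_1-\phi_2$. The normal part then determines $\phi_2$. So the theorem holds in this case.

In general, since $\nabla\Phi_{A_1}$ is odd, for compactly supported $V$ and $\phi$ and for $t>0$ we have
$$\int_\Gamma V(x)\cdot\nabla\cS_{A_1}\phi(x+te_n)\,dH^{n-1}_x=-\int_\Gamma\phi(y)\,p(y-te_n)\,dH^{n-1}_y.$$
A similar identity holds for $A_2$ and $q$. Letting $t\to0$, we find that
$$T_{A_1,A_2}^*V=(-p^-,q^+),\qquad T_{A_1,A_1}^*V=(-p^-,p^+)\qquad\hbox{for}~V\in\cH.$$
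Put $e=\|p^-\|+\|q^+\|$ and $j=\|V\cdot\nu\|$. Use \eqref{eq:jumps} to eliminate $p^+$ and $q^-$ in Lemma~\ref{lem:rellich}. This gives
$$j^2\leq C\int_{\R^{n-1}}\frac{(V\cdot\nu)^2}{(A_1\nu\cdot\nu)(A_2\nu\cdot\nu)}\,dx'\leq Ce(j+e).$$
Hence $j\leq Ce$ and, by \eqref{eq:jumps}, $\|p^+\|\leq Ce$. Since $T_{A_1,A_1}$ is an isomorphism,
$$\|V\|\leq C\|T^*_{A_1,A_1}V\|\leq C\|T^*_{A_1,A_2}V\|\qquad\hbox{for all}~V\in\cH.$$
This estimate holds uniformly when $A_2$ is replaced by $(1-s)A_1+sA_2$, $0\leq s\leq1$. By the method of continuity, $T^*_{A_1,A_2}$ is an isomorphism whose inverse has norm at most $C$. The same is then true of $T_{A_1,A_2}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We return to the setting of the Introduction. Let $G_k$ be the Green's function of $L_k$ in the whole domain $\Omega$, and define
$$\cS_k\phi(x)=\int_\Gamma G_k(x,y)\phi(y)\,dH^{n-1}_y\qquad\hbox{for}~\phi\in L^2(\Gamma).$$
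By (A1) and (A5), $\cS_k$ is bounded from $L^2(\Gamma)$ to $W^{1,2}_0(\Omega)$ and $L_k\cS_k\phi=0$ in $\Omega\setminus\Gamma$. Moreover, $\nabla\cS_k\phi$ has nontangential limits, and
\begin{equation}\label{eq:layer}
\|N(\nabla\cS_k\phi)\|\leq C\|\phi\|,\qquad(\nabla\cS_k\phi)^+-(\nabla\cS_k\phi)^-=\frac{\phi}{A_k\nu\cdot\nu}\,\nu.
\end{equation}
Let $S_k\phi\in W^{1,2}(\Gamma)$ be the trace of $\cS_k\phi$. We define $\cT:L^2(\Gamma)^2\to W^{1,2}(\Gamma)\times L^2(\Gamma)$ by
$$\cT(\phi_1,\phi_2)=\big(S_1\phi_1-S_2\phi_2,\ \nu\cdot(\nabla\cS_1\phi_1)^+-\nu\cdot(\nabla\cS_2\phi_2)^-\big).$$

\subsection{Preliminary lemmas}

\begin{lem}\label{lem:fredholm}
The operators $\cT$ and $S_k:L^2(\Gamma)\to W^{1,2}(\Gamma)$ are Fredholm of index zero.
\end{lem}

\begin{proof}
An integral operator with kernel $O(|x-y|^{1-n+\beta})$, $\beta>0$, is compact on $L^2(\Gamma)$. By (A5), we may therefore replace $G_k(x,y)$ by $\Phi_{A_k(y)}(x-y)$. Denote the resulting operators by $\cS_k^0$, $S_k^0$ and $\cT^0$. For $\phi=(\phi_1,\phi_2)$ let
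$$K\phi=(\nabla\cS_1^0\phi_1)^+-(\nabla\cS_2^0\phi_2)^-.$$
The tangential part of $K\phi$ is the tangential gradient of $S^0_1\phi_1-S_2^0\phi_2$. Hence $\|K\phi\|$ is controlled by the norm of $\cT^0\phi$.

Fix $x_0\in\Gamma$, a small $r>0$ and $\zeta\in C^\infty_c(B_r(x_0))$. Extend $\Gamma\cap B_{2r}(x_0)$ to a Lipschitz graph $\Gamma'$, and let $T=T_{A_1(x_0),A_2(x_0)}$ be the operator of Section~\ref{sec:graph} for $\Gamma'$. Theorem~\ref{thm:graph} and (A1) give
\begin{align*}
\|\zeta\phi\|&\leq C\|T(\zeta\phi)\|_{L^2(\Gamma')}\\
&\leq C\|\zeta K\phi\|+Cr^\alpha\|\zeta\phi\|+C\|K(\zeta\phi)-\zeta K\phi\|+C\|T(\zeta\phi)\|_{L^2(\Gamma'\setminus B_{2r}(x_0))},
\end{align*}
with $C$ independent of $r$ and $x_0$. We absorb the second term by choosing $r$ small. The last two terms are norms of compact operators applied to $\phi$: the first has kernel $O(|x-y|^{2-n})$, and the second is Hilbert--Schmidt. Summing over a finite partition of unity, we conclude that $\cT^0$ has closed range and finite dimensional kernel. The same argument, with (A4) in place of Theorem~\ref{thm:graph}, applies to $S_k^0$.

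Now replace $A_k$ by $(1-s)\Id+sA_k$. By (A1) the operators are norm continuous in $s$, so their indices are constant. At $s=0$, $S_k^0$ has index zero by (A4). So does $\cT^0$, because it is triangular in the variables $\phi_1-\phi_2$ and $\phi_2$, as in \eqref{eq:triangular}.
\end{proof}

\begin{lem}[Representation]\label{lem:rep}
Let $v\in W^{1,2}(\Omega_k)\cap C^2(\Omega_k)$ satisfy $L_kv=0$ in $\Omega_k$, and $v=0$ on $\partial\Omega$ if $k=2$. If $v|_\Gamma\in W^{1,2}(\Gamma)$, then $v=\cS_k\phi$ in $\Omega_k$ for some $\phi\in L^2(\Gamma)$.
\end{lem}

\begin{proof}
We claim that, for $j=1,2$, a function $w\in W^{1,2}_0(\Omega_j)\cap C^2(\Omega_j)$ with $L_kw=0$ must vanish. Let $\delta=\dist(\cdot,\partial\Omega_j)$. Take nonnegative $\eta_\vep\in C_c^\infty(\Omega_j)$ with $\eta_\vep=1$ on $\{\delta\geq\vep\}$ and $|D^i\eta_\vep|\leq C\vep^{-i}$. Since $L_k(w^2)\geq0$,
$$L_k(\eta_\vep w^2)\geq-C\big(\delta^{-2}w^2+|\nabla w|^2\big)\chi_{\{\delta<\vep\}}.$$
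Fix $x\in\Omega_j$. As $G_k(x,\cdot)$ is nonpositive and bounded outside any neighborhood of $x$, for small $\vep$ we have
$$w(x)^2=\int_\Omega G_k(x,y)L_k(\eta_\vep w^2)(y)\,dy\leq C_x\int_{\Omega_j\cap\{\delta<\vep\}}\big(\delta^{-2}w^2+|\nabla w|^2\big)\,dy.$$
By Hardy's inequality, the right-hand side tends to zero. This proves the claim.

If $S_k\phi=0$, the claim gives $\cS_k\phi=0$ on both sides of $\Gamma$, and then $\phi=0$ by \eqref{eq:layer}. By Lemma~\ref{lem:fredholm}, $S_k$ is invertible. Choose $\phi$ with $S_k\phi=v|_\Gamma$ and apply the claim to $v-\cS_k\phi$.
\end{proof}

\begin{lem}\label{lem:iso}
The operator $\cT$ is an isomorphism.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:fredholm}, it suffices to show that the range is dense. Let $\varphi\in C^\infty_c(\Omega)$ and $z=L^{-1}(\chi_{\Omega_1}L_1\varphi)$. The functions $v_1=\varphi-z$ and $v_2=-z$ belong to $W^{2,2}(\Omega)$, and $L_kv_k=0$ in $\Omega_k$. By Lemma~\ref{lem:rep}, $v_k=\cS_k\phi_k$ in $\Omega_k$. Therefore
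$$\cT(\phi_1,\phi_2)=(\varphi|_\Gamma,\varphi_\nu).$$
To see that these pairs are dense in $W^{1,2}(\Gamma)\times L^2(\Gamma)$, we use a partition of unity and work in one chart. There $\nu_n$ is bounded below, so it is equivalent to show that the pairs $(\varphi|_\Gamma,\partial_n\varphi|_\Gamma)$ are dense. Given smooth functions $\varphi_0(x')$, $\varphi_1(x')$ with compact support, let
$$\varphi(x)=\varphi_0(x')+(x_n-\psi_\vep(x'))\varphi_1(x')$$
near the graph, where $\psi_\vep$ is a mollification of $\psi$. Then $\partial_n\varphi=\varphi_1$, and $\varphi|_\Gamma\to\varphi_0$ in $W^{1,2}$ as $\vep\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $(\phi_1,\phi_2)=\cT^{-1}(0,g)$ and $u=\cS_k\phi_k$ in $\Omega_k$. By \eqref{eq:layer}, $u$ is a solution and satisfies the estimate. By Lemma~\ref{lem:rep} every solution has this form, which gives uniqueness.

Suppose that $g\geq0$. By linearity and density, we may assume that $g$ is bounded and compactly supported in one chart. We shall approximate $u$ by solutions without jump. Let $\phi=(A_1\nu\cdot\nu)g$ and, for small $h>0$,
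$$f_h(x)=\frac1h\,\phi(x',\psi(x'))\sqrt{1+|\nabla'\psi(x')|^2}\ \chi_{\{0<x_n-\psi(x')<h\}}.$$
By Proposition~\ref{prop:W22}, $z_h=L^{-1}f_h\leq0$. The solution in $W$ of $L_1w_h=f_h$ is
$$w_h(x)=\frac1h\int_0^h\int_\Gamma G_1(x,y+se_n)\phi(y)\,dH^{n-1}_y\,ds.$$
By Lemma~\ref{lem:rep}, $z_h-w_h=\cS_1\phi_1^h$ in $\Omega_1$ and $z_h=\cS_2\phi_2^h$ in $\Omega_2$, where
\begin{equation}\label{eq:phih}
\cT(\phi_1^h,\phi_2^h)=-\big(w_h|_\Gamma,(w_h)_\nu\big).
\end{equation}

Let $w=\cS_1\phi$. For $x\in\Gamma$ and $y\in\supp\phi$ we have $|x-y-se_n|\geq c(|x-y|+s)$. By (A5) and dominated convergence, $w_h\to w$ in $L^2(\Gamma)$, and pointwise off $\Gamma$. Also, by (A5) and the H\"older continuity of $A_1$,
$$\nabla_xG_1(x,y+se_n)=\nabla\Phi_{A_1(y)}(x-se_n-y)+R_s(x,y),$$
where $|R_s(x,y)|\leq C|x-y|^{1-n+\alpha/2}$ and $R_s\to R_0$ for $x\neq y$. The first term produces $\nabla\cS_1^0\phi(x-se_n)$, which converges in $L^2(\Gamma)$ to $(\nabla\cS^0_1\phi)^-$ by (A1). Hence $\nabla w_h\to(\nabla w)^-$ in $L^2(\Gamma)$.

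By \eqref{eq:phih} and Lemma~\ref{lem:iso}, $\phi_k^h\to\tilde\phi_k$ in $L^2(\Gamma)$, where $\cT(\tilde\phi_1,\tilde\phi_2)=-(w|_\Gamma,\nu\cdot(\nabla w)^-)$. By \eqref{eq:layer}, $\cT(\phi+\tilde\phi_1,\tilde\phi_2)=(0,g)$. It follows that $z_h\to u$ pointwise in $\Omega\setminus\Gamma$, and so $u\leq0$.\qed

\section{Proof of Theorem \ref{thm:reg}}\label{sec:reg}

\subsection{Preliminary lemmas}
We first improve \eqref{eq:KS} by using the symmetry of the correlation once more.

\begin{lem}\label{lem:higher}
In the setting of Section~\ref{sec:graph} there are $C>0$ and $a>1$ with the following property. If $B_r$ is any ball, $v\in W^{2,2}(B_r)$, and $L_kv=0$ in $\Omega_k\cap B_r$ for $k=1,2$, then
$$\int_{B_\rho}|D^2v|^2\,dx\leq C\Big(\frac\rho r\Big)^a\int_{B_r}|D^2v|^2\,dx\qquad\hbox{for}~\rho\leq r.$$
\end{lem}

\begin{proof}
Suppose first that the ball is $B_1$ and that its center $0$ lies on $\Gamma$. We normalize so that $\|D^2v\|_{L^2(B_1)}=1$ and, after subtracting an affine function, $\|v\|_{W^{2,2}(B_1)}\leq C$. Take $\zeta\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$, and write
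$$P=L_1(\zeta v)=P_0+P_1,\qquad Q=L_2(\zeta v)=Q_0+Q_1,$$
where $P_0=\zeta L_1v$ and $Q_0=\zeta L_2v$. Then $P_0=0$ in $\Omega_1$, $Q_0=0$ in $\Omega_2$, and $P_1,Q_1$ are bounded in $W^{1,2}(\R^n)$.

Let $F^h=F(\cdot-he_n)$ and $J(h)=\int PQ^h\,dx$. As in \eqref{eq:even}, $J$ is even. Since the quotient of the symbols is at least $\lambda/\Lambda$,
$$2\big(J(0)-J(h)\big)=\int(P-P^h)(Q-Q^h)\,dx\geq\frac\lambda\Lambda\int|Q-Q^h|^2\,dx.$$
For $h\geq0$ we have $\int P_0Q_0^h\,dx=0$. The other three terms in $J(h)$ are Lipschitz in $h$, as each has a factor in $W^{1,2}(\R^n)$. It follows that $\int|Q_0-Q_0^h|^2\,dx\leq Ch$ for $0<h<1$. But $Q_0^h=0$ where $x_n-\psi(x')<h$, so
\begin{equation}\label{eq:strip}
\int_{B_{1/2}\cap\{0<x_n-\psi(x')<h\}}|L_2v|^2\,dx\leq Ch.
\end{equation}

Let $m=2n/(n-1)$. Fix a small $\tau_0>0$, so that the sets
$$U_{s,\tau}=\{|x'|<\tau,~s<x_n-\psi(x')<\tau\},\qquad0<s<\tau_0/2,\quad\tau_0<\tau<2\tau_0,$$
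lie in $B_{1/2}$. They are uniformly Lipschitz, and $L_1(L_2v)=0$ near their closures. By (A2), for $s<h<\tau_0/2$,
$$\|L_2v\|^2_{L^m(U_{h,\tau_0})}\leq C\int_{\partial U_{s,\tau}}|L_2v|^2\,dH^{n-1}.$$
Average over $s\in(0,h)$ and $\tau\in(\tau_0,2\tau_0)$, use \eqref{eq:strip}, and let $h\to0$. Since $L_2v=0$ in $\Omega_2$, we obtain $\|L_2v\|_{L^m(B_{2c})}\leq C$ for some $c>0$. The interior Calder\'on--Zygmund estimate gives $\|D^2v\|_{L^m(B_c)}\leq C$.

By scaling, interior estimates away from $\Gamma$, and a covering argument, we deduce that
$$(|D^2v|^m)_{r/2}^{1/m}\leq C(|D^2v|^2)_r^{1/2}$$
on every ball in which $v$ is a solution. By Gehring's lemma \cite[Chapter V]{Giaquinta}, this inequality holds with some $m'>m$ in place of $m$. H\"older's inequality gives the conclusion with $a=n(1-2/m')>1$.
\end{proof}

\begin{lem}\label{lem:decay}
There are $C,r_0,\gamma_1>0$ with the following property. Let $B_r\subset\Omega$, $r\leq r_0$, and let $v$ be a solution to \eqref{TP} whose jump vanishes on $\Gamma\cap B_r$. Then $v$ satisfies \eqref{eq:KS}, and
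\begin{equation}\label{eq:graddecay}
\int_{B_\rho}|\nabla v-(\nabla v)_\rho|^2\,dx\leq C\Big(\frac\rho r\Big)^{3+2\gamma_1}\int_{B_r}|\nabla v-(\nabla v)_r|^2\,dx\qquad\hbox{for}~\rho\leq r.
\end{equation}
\end{lem}

\begin{proof}
Let $\zeta\in C^\infty_c(B_r)$ and let $f=L(\zeta v)$, computed pointwise off $\Gamma$. Then $f\in L^2(\Omega)$, and $\zeta v-L^{-1}f$ is a solution to \eqref{TP} with $g=0$. By uniqueness it vanishes. Hence $v\in W^{2,2}_{\rm loc}(B_r)$ and \eqref{eq:KS} holds.

Let $L^0$ be obtained from $L$ by freezing $A_1,A_2$ at the center of $B_r$ and extending $\Gamma\cap B_r$ to a Lipschitz graph. For $s\leq r/2$, Lemma~\ref{lem:L2} provides a function $z$ with
$$L^0z=\chi_{B_s}(L^0-L)v,\qquad\|D^2z\|_{L^2(\R^n)}\leq Cr_0^\alpha\|D^2v\|_{L^2(B_s)}.$$
Lemma~\ref{lem:higher} applies to $v-z$ in $B_s$, so
$$\int_{B_\rho}|D^2v|^2\,dx\leq C\Big[\Big(\frac\rho s\Big)^a+r_0^{2\alpha}\Big]\int_{B_s}|D^2v|^2\,dx\qquad\hbox{for}~\rho\leq s\leq r/2.$$
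Fix $\gamma_1\in(0,1/2)$ with $1+2\gamma_1<a$. If $r_0$ is small, (A6) gives
$$\int_{B_\rho}|D^2v|^2\,dx\leq C\Big(\frac\rho r\Big)^{1+2\gamma_1}\int_{B_{r/2}}|D^2v|^2\,dx.$$
The last integral is at most $Cr^{-2}\int_{B_r}|\nabla v-(\nabla v)_r|^2\,dx$. Indeed, apply the bound for $L^{-1}$ to $\zeta(v-\ell)$, where $\zeta$ is a standard cutoff and $\ell$ is the affine function with $(\ell)_r=(v)_r$ and $\nabla\ell=(\nabla v)_r$. Poincar\'e's inequality in $B_\rho$ now gives \eqref{eq:graddecay}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reg}}
Away from $\Gamma$, and up to $\partial\Omega$, the estimates follow from Theorem~\ref{thm:main} and classical elliptic regularity. So consider a small ball $B_r$ centered near $\Gamma$. Write $u=v+w$, where $w$ is the solution to \eqref{TP} with jump $g\chi_{B_r}$. Then Lemma~\ref{lem:decay} applies to $v$. Integrating along vertical lines in a chart and using Theorem~\ref{thm:main}, we get
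\begin{equation}\label{eq:w}
\int_{B_r}|\nabla w|^2\,dx\leq Cr\|N(\nabla w)\|^2\leq Cr\|g\chi_{B_r}\|^2\leq Cr^{n-2(n-1)/p}\|g\|^2_{L^p(\Gamma)}
\end{equation}
for $2\leq p\leq\infty$.

$(i)$ Let $\Psi(\rho)=\int_{B_\rho}|u-(u)_\rho|^2\,dx$ and $0<\gamma<\min\{\gamma_0,1-(n-1)/p\}$. By \eqref{eq:KS}, \eqref{eq:w} and Poincar\'e's inequality,
$$\Psi(\rho)\leq C(\rho/r)^{n+2\gamma_0}\Psi(r)+Cr^{n+2\gamma}\|g\|^2_{L^p(\Gamma)}.$$
By (A6), $\Psi(\rho)\leq C\rho^{n+2\gamma}\|g\|^2_{L^p(\Gamma)}$. Campanato's characterization of H\"older spaces gives the result.

$(ii)$ Let $n\leq3$. The local $C^{1,\gamma_1}$ regularity follows from \eqref{eq:graddecay} and Campanato's characterization. Next, let $\|g\|_{L^\infty(\Gamma)}=1$ and $\Psi(\rho)=\int_{B_\rho}|\nabla u-(\nabla u)_\rho|^2\,dx$. By \eqref{eq:graddecay} and \eqref{eq:w},
$$\Psi(\rho)\leq C(\rho/r)^{n+2\gamma_1}\Psi(r)+Cr^n.$$
Hence $\Psi(\rho)\leq C\rho^n$. Summing over dyadic radii gives $(|\nabla u|)_\rho\leq C(1+|\log\rho|)$. By Poincar\'e's inequality and another dyadic sum, $u$ is Log-Lipschitz.

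Finally, let $B_r$ be centered on $\Gamma$. The bound for $\Psi$ and \eqref{eq:w} imply that $\int_{B_r}|\nabla v-(\nabla v)_r|^2\,dx\leq Cr^n$. By \eqref{eq:graddecay}, the oscillation of $\nabla v$ on $B_{r/2}$ is at most $C$. Also, $\|(\nabla w)^\pm\|^2\leq Cr^{n-1}$. Thus the linear maps $g\mapsto(\nabla u)^\pm$ are bounded from $L^\infty(\Gamma)$ to $\mathrm{BMO}(\Gamma)$. They are bounded on $L^2(\Gamma)$, so by interpolation they are bounded on $L^p(\Gamma)$ for $2\leq p<\infty$.\qed

\begin{rem}[Higher dimensions]\label{rem:five}
For $n\geq5$, local solutions with constant $A_1,A_2$ and no jump can have an arbitrarily small H\"older exponent. The example starts from homogeneous solutions of low degree in complementary cones, as in \cite{CDS}.

Let $y=(x_1,x_2)$, $z=(x_3,x_4)$, $L_1=\Delta-(1-\vep)\Delta_z$ and $L_2=\Delta-(1-\vep)\Delta_y$. For $s\geq0$, let $L^s$ be $L_1$ in the cone $\{sx_n>|z|-|y|\}$ and $L_2$ elsewhere. The interface is a Lipschitz graph when $s>0$. Let $h(|y|,|z|)$ be the positive homogeneous solution of $\Delta_yh+\vep\Delta_zh=0$ in $\{|y|>|z|\}$ that vanishes on the boundary. Its degree $\gamma>0$ tends to zero with $\vep$. Indeed, after rescaling $z$, the cross section of the cone increases to the complement of a circle in $\mathbb S^3$, and a circle has zero capacity. The odd extension $v_0$ of $h$ under $y\leftrightarrow z$ belongs to $W^{2,2}_{\rm loc}(\R^n)$ and solves $L^0v_0=0$.

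Let $X$ be the complex space $W^{1,2}(B_1)$ modulo affine functions, and take $\zeta\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$. By Lemma~\ref{lem:L2}, the formula
$$K_sv(x)=\big((L^s)^{-1}[L^s,\zeta]v\big)(x/2)$$
defines a compact operator on $X$. Its range consists of $W^{2,2}$ solutions of $L^sv=0$ in $B_1$, and $K_sv=v(\cdot/2)$ for every such solution. If $s_j\to0$ and $v_j\rightharpoonup v$ in $X$, then Lemma~\ref{lem:L2} and Rellich's theorem give $K_{s_j}v_j\to K_0v$. Hence $K_s\to K_0$ in norm. Since $K_0v_0=2^{-\gamma}v_0$, for small $s>0$ the operator $K_s$ has an eigenvalue $\mu$ with $|\mu|>2^{-2\gamma}$. The eigenfunction is a solution that is not affine and satisfies $v(2^{-j}\cdot)=\mu^jv$ modulo affine functions. So its real or imaginary part is not $C^{0,2\gamma}$ near the origin.
\end{rem}

\section{Proof of Theorem \ref{thm:pucci}}\label{sec:pucci}

Points of the plane are now denoted by $(x,y)$. As in \cite{DFS,SS}, the viscosity inequality on the interface means the following. If a continuous function $\varphi$, of class $C^2$ up to each side of $\Gamma$, touches $u$ from above at a point of $\Gamma\setminus\{0\}$, then $(\varphi_1)_\nu-(\varphi_2)_\nu\geq1$ at that point. We will see that the Hessian of such a function $u$ is a measure. The next lemma makes its mass infinite.

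\begin{lem}\label{lem:wiggle}
There is an absolute constant $c_0>0$ with the following property. Given a bounded open interval $I$ and $0<\eta\leq1/4$, there is $\psi\in C_c^\infty(I)$ with $|\psi|\leq\eta$ and $|\psi'|\leq3\eta$ such that
$$|D^2u|\big(I\times(-1,1)\big)\geq c_0$$
whenever $D^2u$ is a measure on $I\times(-1,1)$ and $\Delta u\geq\frac12\,dH^1|_{\{y=\psi(x)\}}$.
\end{lem}

\begin{proof}
Choose an integer $M$ with $\eta\sqrt M|I|\geq40$, and let $\vep=\eta/(2\sqrt M)$. Fix smooth cutoffs $\beta,\chi_0$ with values in $[0,1]$, such that $\beta\in C_c^\infty(-2,2)$ equals $1$ on $[-1,1]$, and $\chi_0\in C^\infty_c(I)$ equals $1$ on three quarters of $I$. Starting from $\psi_0=0$, define
$$\chi_k=\chi_0\,\beta(\psi_{k-1}'/\eta),\qquad\psi_k=\psi_{k-1}+\vep\delta_k\chi_k\cos(x/\delta_k),\qquad1\leq k\leq M,$$
and put $\psi=\psi_M$. Here $\delta_1\leq1/8$ and $\delta_{k+1}\leq\delta_k/(2M)$. Each $\delta_k$ is chosen after $\psi_{k-1}$, and is as small as we need below.

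\medskip
\noindent\textbf{Step 1.} For small $\delta_k$, we have $|\psi_k'-\psi_{k-1}'|\leq2\vep\leq\eta$. This difference vanishes where $|\psi'_{k-1}|>2\eta$, so $|\psi_k'|\leq3\eta$ by induction. By the Riemann--Lebesgue lemma, we can also arrange that $\int|\psi_k'|^2\leq\int|\psi_{k-1}'|^2+\vep^2|I|$. Then $\int|\psi_k'|^2\leq\eta^2|I|/4$ for all $k$. By Chebyshev's inequality, $\chi_k=1$ on half of $I$. Therefore, for small $\delta_k$,
\begin{equation}\label{eq:mass}
\int_I\chi_k^2\cos^2(x/\delta_k)\,dx\geq|I|/5.
\end{equation}

\medskip
\noindent\textbf{Step 2.} Write $\delta=\delta_k$, $b=\psi_{k-1}'(x)$ and $t=y-\psi_{k-1}(x)$. Define the complex valued functions
$$Z=x+\frac{it}{1+ib},\qquad w=i\delta\chi_k(1+ib)\cos(Z/\delta)\,\beta(t/\delta),$$
and the symmetric matrix $E_k$ with entries
$$E_k^{11}=\im w_y,\qquad E_k^{22}=\re w_x,\qquad E_k^{12}=-\tfrac12(\re w_y+\im w_x).$$
Since $w$ is smooth with compact support, integration by parts gives
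\begin{equation}\label{eq:null}
\int\tr(E_k\,D^2u)=0.
\end{equation}
If $\delta$ is small, then $|\partial_yE_k|\leq C/\delta$ with an absolute constant $C$. Where $|t|\leq\delta$, we compute
$$w_y=\chi_k\sin(Z/\delta),\qquad w_x=-i\chi_k\sin(Z/\delta)+O(\delta),$$
with an implied constant that depends on $\psi_{k-1}$ and $\chi_k$. On the graph of $\psi_k$ we have $t/\delta=\tau$, where $\tau=\vep\chi_k\cos(x/\delta)$. Hence, for small $\delta$,
$$|E_k(x,\psi_k(x))-m_k(x)\Id|\leq\frac1M,\qquad m_k=\chi_k\cos\Big(\frac x\delta+\frac{b\tau}{1+b^2}\Big)\sinh\frac{\tau}{1+b^2}.$$
The cosine in $m_k$ differs from $\cos(x/\delta)$ by at most $\frac12|\cos(x/\delta)|$, and $|b|\leq1$. Thus
\begin{equation}\label{eq:mk}
m_k\geq\tfrac14\vep\chi_k^2\cos^2(x/\delta_k).
\end{equation}

\medskip
\noindent\textbf{Step 3.} We have $|\psi-\psi_{k-1}|\leq\delta_k$ and $|\psi-\psi_k|\leq\delta_k/M$. So $E_k$ is supported in $U_k=\{x\in I,~|y-\psi(x)|\leq3\delta_k\}$, and on this set
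$$|E_k-m_k\Id|\leq C\Big(\frac{|y-\psi(x)|}{\delta_k}+\frac1M\Big).$$
By \eqref{eq:null} and the lower bound for $\Delta u$,
$$\frac12\int_Im_k\,dx\leq\int_{U_k}m_k\,d(\Delta u)\leq C\int_{U_k}\Big(\frac{|y-\psi(x)|}{\delta_k}+\frac1M\Big)\,d|D^2u|.$$
Now sum over $k$. By \eqref{eq:mass} and \eqref{eq:mk}, $\sum_k\int_Im_k\,dx\geq M\vep|I|/20\geq1$. On the other side, $\sum_k\chi_{U_k}|y-\psi(x)|/\delta_k\leq6$ at every point. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pucci}]
Apply Lemma~\ref{lem:wiggle} with $I=(2^{-j-1},2^{-j})$ and $\eta=2^{-j-2}$, for $j\geq1$, and let $\psi$ be the sum of the resulting functions. Then $\psi\in C^1(\R)\cap C^\infty(\R\setminus\{0\})$. Choose $\Omega_1$ so that $\Gamma$ coincides with the graph of $\psi$ in $[-1,1]^2$ and is smooth elsewhere.

Suppose that $u$ is as in the statement. A $C^2$ function has zero jump, so it cannot touch $u$ from above on $\Gamma\setminus\{0\}$. Hence, for each constant matrix $A$ with $\lambda\,\Id\leq A\leq\Lambda\,\Id$, we have $\tr(AD^2u)\geq0$ in $\Omega\setminus\{0\}$, in the viscosity sense. Points are removable for bounded subharmonic functions, so $\tr(AD^2u)$ is a nonnegative Radon measure in $\Omega$. As $\lambda<\Lambda$, these matrices span the symmetric matrices. Therefore $D^2u$ is a Radon measure in $\Omega$.

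Near a point of $\Gamma\setminus\{0\}$, let $v$ be a single layer potential with $\Delta v=\frac12dH^1|_\Gamma$. It is smooth up to each side of $\Gamma$ and has jump $\frac12$. So no $C^2$ function touches $u-v$ from above on $\Gamma$, and $u-v$ is subharmonic. It follows that $\Delta u\geq\frac12dH^1|_\Gamma$. By Lemma~\ref{lem:wiggle}, $|D^2u|$ gives mass at least $c_0$ to infinitely many disjoint subsets of $[-1,1]^2$, which is a contradiction.
\end{proof}

\section{Appendix}

We state the known results used above. The statements (A2)--(A4) are usually given for the Laplacian. They extend to a constant matrix $A$ by a linear change of variables, with constants that depend only on $n$, $\lambda$, $\Lambda$ and the Lipschitz character of the domain.

\medskip
\noindent\textbf{(A1) Singular integrals} \cite{CMM}, \cite[Section 1]{MT}. Let $\Gamma$ be a Lipschitz graph or the boundary of a bounded Lipschitz domain. Let $k(y,z)$ be measurable in $y$, and smooth, odd and homogeneous of degree $1-n$ in $z$. Then $F(x)=\int_\Gamma k(y,x-y)\phi(y)\,dH^{n-1}_y$ satisfies, for some $l=l(n)$,
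$$\|NF\|\leq C\sup_y\|k(y,\cdot)\|_{C^l(\mathbb S^{n-1})}\|\phi\|.$$
The limits $F^\pm$ exist almost everywhere, and each is the principal value integral plus a pointwise multiple of $\phi$. If $k(y,z)=\nabla\Phi_{A(y)}(z)$, then $F^+-F^-=(A\nu\cdot\nu)^{-1}\phi\,\nu$.

\medskip
\noindent\textbf{(A2) Dirichlet estimates} \cite{Dahlberg1,Dahlberg2}. Let $D$ be one side of a Lipschitz graph, and let $N_D$ be the maximal function in $D$. If $\tr(AD^2p)=0$ in $D$ and $N_Dp\in L^2(\partial D)$, then
$$\|N_Dp\|^2_{L^2(\partial D)}+\int_Dd\,|\nabla p|^2\,dx\leq C\|p\|^2_{L^2(\partial D)}.$$
The maximal function estimate also holds in a bounded Lipschitz domain $U$. It implies that $\|p\|_{L^{2n/(n-1)}(U)}\leq C\|p\|_{L^2(\partial U)}$ for solutions $p\in C(\overline U)$.

\medskip
\noindent\textbf{(A3) Dahlberg's bilinear estimate} \cite{Dahlberg3}, see also \cite{Hofmann}. Let $D$ and $p$ be as in (A2). If $v\in C^1(D)$ and $v\nabla p\in L^1(D)$, then
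$$\Big|\int_Dv\,\nabla p\,dx\Big|\leq C\|p\|_{L^2(\partial D)}\Big(\|N_Dv\|^2_{L^2(\partial D)}+\int_Dd\,|\nabla v|^2\,dx\Big)^{1/2}.$$

\medskip
\noindent\textbf{(A4) The single layer operator} \cite{Verchota,Kenig}. On a Lipschitz graph, the map that sends $\phi$ to the tangential part of $(\nabla\cS_A\phi)^\pm$ is an isomorphism from $L^2(\Gamma)$ onto the tangential fields in $\cH$. On the boundary of a bounded Lipschitz domain, the harmonic single layer operator is Fredholm of index zero from $L^2(\Gamma)$ to $W^{1,2}(\Gamma)$.

\medskip
\noindent\textbf{(A5) Green's function} \cite[Chapter III]{Miranda}. There is a function $G_k\leq0$ such that $\int_\Omega G_k(\cdot,y)f(y)\,dy$ is the solution in $W$ of $L_kz=f$, for every bounded $f$. The function $G_k(\cdot,y)$ vanishes on $\partial\Omega$ and solves the homogeneous equation away from $y$. Both $G_k$ and $\nabla_xG_k$ are continuous off the diagonal, and $|G_k(x,y)|\leq C|x-y|^{3/2-n}$. For $x\in\Omega$ and $y$ in a compact subset of $\Omega$,
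$$|\nabla_xG_k(x,y)-\nabla\Phi_{A_k(y)}(x-y)|\leq C|x-y|^{1-n+\alpha/2}.$$

\medskip
\noindent\textbf{(A6) Iteration} \cite[Chapter III, Lemma 2.1]{Giaquinta}. Let $\Psi\geq0$ be nondecreasing, let $0<b<a$, and suppose that $\Psi(\rho)\leq C_1[(\rho/r)^a+\vep]\Psi(r)+C_2r^b$ for $\rho\leq r\leq r_0$. If $\vep$ is small in terms of $C_1,a,b$, then $\Psi(\rho)\leq C[(\rho/r)^b\Psi(r)+C_2\rho^b]$, where $C=C(C_1,a,b)$.

\end{document}
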